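\documentclass[a4paper,aps,prd,10pt,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\def\Order#1{{\cal O}\left(#1\right)}
\def\av#1{\left\langle #1\right\rangle}
\def\OH{\Omega_H}

\begin{document}
\title{Blandford-Znajek power of a general rotating black hole beyond the leading order:\\ non-analytic terms and a sharp Kerr bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the power of the force-free split monopole through the order $\OH^8\ln\OH$ in the spin frequency for a general circular, asymptotically flat black hole with a spherical static limit. The metric need not be separable or close to the Kerr one. The analytic terms are given by quadratures, and the non-analytic ones follow from a far-zone problem which is the same for all black holes. We solve its logarithmic part exactly. For the Kerr black hole the logarithmic coefficient of the power is $(9-\pi^2)/875$, which differs from the published value by a resonant contribution. The power and the torque obey a relation that remains metric independent beyond the leading order. We also prove that, among separable black holes whose static limit satisfies the weak energy condition, the first correction to the power is largest for Kerr.
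\end{abstract}

\maketitle

\section{Introduction}

The Blandford-Znajek process \cite{BZ} converts the rotational energy of a black hole into a Poynting flux and is the standard model for the engine of relativistic jets. Its simplest realization is the split monopole. For the Kerr spacetime the power of this configuration has been expanded in the spin frequency $\OH$ to the fourth \cite{Tanabe,TNM} and sixth \cite{PanYu} orders. Armas et al. \cite{Armas} made the expansion consistent by matching it to a far zone which contains the light cylinder. Camilloni et al. \cite{Camilloni} then found terms proportional to $|\OH|^7$, $\OH^8\ln|\OH|$ and $\OH^8$, using numerical solutions in the far zone.

Less is known for other black holes. Using the general parametrization of \cite{KRZ}, Konoplya, Kunz and Zhidenko \cite{KKZ} showed that the leading term is universal. If $\Phi$ is the unsigned magnetic flux through the horizon, the leading power and the corresponding torque are
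\begin{equation}\label{leading}
P^{(0)}=\frac{\Phi^2\OH^2}{24\pi},\qquad L^{(0)}=\frac{\Phi^2\OH}{12\pi}.
\end{equation}
Corrections have been studied for particular solutions \cite{Dong,MOG,Feng}. The closest work to ours is that of Camilloni and Rezzolla \cite{CR}, who reached the order $\OH^6$ for the separable metrics of \cite{KSZ}. They expressed the power through the horizon values of the second- and fourth-order flux functions, and evaluated these for a three-parameter family. That result does not cover deformations with a general angular dependence or the non-analytic terms.

Here we treat the general metric of \cite{KKZ}. With $r_0$ the horizon radius and $\OH>0$, we obtain
\begin{equation}\label{main}
\frac{P_{BZ}}{P^{(0)}}=1+C_2\OH^2+C_4\OH^4+C_5\OH^5+C_L\OH^6\ln(r_0\OH)+\Order{\OH^6},
\end{equation}
with the coefficients given by Eqs.~(\ref{C2}), (\ref{C4}) and (\ref{C5CL}). Three consequences follow.
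\begin{itemize}
\item For Kerr, $C_L=(9-\pi^2)r_0^6/875\approx-0.00099\,r_0^6$, whereas the value in \cite{Camilloni} is $-0.00271\,r_0^6$. We identify the term responsible for the difference.
\item The ratio $P_{BZ}/L_{BZ}^2$ of the power to the squared torque is universal beyond the leading order. Its first correction depends on the geometry only through $\OH$ and the angular momentum $J$.
\item For every separable black hole whose static limit obeys the weak energy condition, $C_2\le 2(67-6\pi^2)r_0^2/45$. Equality holds only if the static limit is Schwarzschild.
\end{itemize}
As in \cite{Armas,Camilloni}, the series is derived by matched asymptotic expansions, and we do not estimate its remainder rigorously. The bound on $C_2$ is exact in the deformation.

The paper is organized as follows. Sec.~\ref{sec:gen} specifies the spacetimes, and Sec.~\ref{sec:coef} introduces the radial functions that enter the answer. In Sec.~\ref{sec:BZ} we derive the power and the torque. The bound is proved in Sec.~\ref{sec:bound}, and the results are summarized in the Conclusions. The Kerr black hole is worked out in Appendix~\ref{sec:Kerr}, and Appendix~\ref{sec:slope} contains an auxiliary estimate.

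\section{General rotating black hole}\label{sec:gen}

Let $y=\cos\theta$, $s=\sin^2\theta$ and $z=r_0/r$. The line element of \cite{KRZ,KKZ} can be written as
\begin{equation}\label{metric}
ds^2=-\frac{N^2}{K^2}dt^2+K^2r^2s\,(d\varphi-\omega\,dt)^2+\Sigma\left(\frac{B^2}{N^2}dr^2+r^2d\theta^2\right),\qquad \omega=\frac{W}{rK^2},
\end{equation}
where $\Sigma=1+a^2y^2/r^2$, $a$ is the rotation parameter, and $N^2$, $B$, $K$, $W$ are smooth functions of $z$ and $y$, even in $y$. The axis is regular. There is a nondegenerate Killing horizon at $r=r_0$, on which $\omega=\OH$ and the surface gravity $\partial_rN^2/(2BK\sqrt\Sigma)$ is constant.

We consider a smooth family of such metrics, labelled by $\OH$ at fixed $r_0$, with the slow-rotation properties adopted in \cite{KKZ}. The functions $a$ and $W$ are odd in $\OH$, and $N^2$, $B$, $K$ are even. At $\OH=0$ the metric is spherical, with $K=1$, $N^2=\bar N^2(r)$ and $B=\bar B(r)$. To first order in $\OH$, the function $\omega$ depends only on $r$.

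The static limit defines a tortoise coordinate and a potential,
\begin{equation}
dr_*=\frac{\bar B}{\bar N^2}\,dr,\qquad V=\frac{\bar N^2}{r^2},\qquad \partial_*\equiv\frac{\partial}{\partial r_*}.
\end{equation}
The rotating metric enters the force-free equations through $\omega$ and the combinations
\begin{equation}
k=\frac{K}{\sqrt\Sigma},\qquad c=\frac{B}{\bar BK^2},\qquad e=\frac{\bar BN^2}{\bar N^2BK\sqrt\Sigma}.
\end{equation}
The horizon value of $e$ is the ratio of the surface gravity to its static value, so it does not depend on $y$. At infinity we require that $c,e\to1$ and
\begin{equation}\label{falloff}
\bar N^2=1-\frac{2M}{r}+\ldots,\qquad \bar B=1+\frac{(\gamma-1)M}{r}+\ldots,\qquad \omega=\frac{2J}{r^3}+\ldots,\qquad k-1,\ \partial_yc,\ \partial_ye=\Order{r^{-2}},
\end{equation}
where $\gamma$ is the post-Newtonian parameter.

We write $\av{X}=\int_{-1}^1X\,dy$ and mark horizon values by the subscript $H$. Integrals over $r_*$ run over the whole real line. We shall need $\av{s^n}=4/3,\ 16/15,\ 32/35,\ 256/315$ for $n=1,2,3,4$.

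\section{Slow-rotation coefficients}\label{sec:coef}

We expand
\begin{equation}
k=1+\OH^2k_1+\OH^4k_2+\ldots,\qquad \omega=\OH\left(w(r)+\OH^2w_1+\ldots\right),
\end{equation}
and treat $c$ and $e$ in the same way as $k$. On the horizon $w=1$ and $w_1=0$. We also decompose $c_1=\sum_\ell\hat c_\ell(r)P_\ell(y)$ in Legendre polynomials. Three asymptotic coefficients are defined by
\begin{equation}
w=\frac{2j}{r^3}+\frac{w_\infty}{r^4}+\ldots,\qquad \hat c_2=\frac{c_\infty}{r^2}+\ldots
\end{equation}
Thus $j=\lim J/\OH$ is the moment of inertia.

Let $U(r)$ be the decaying static quadrupole solution of the Maxwell equations,
\begin{equation}\label{U}
\partial_*^2U=6VU,\qquad U\simeq\frac{U_\infty}{r^2}\quad(r\to\infty),\qquad \partial_*U\to-1\quad(r\to r_0).
\end{equation}
Since $V>0$, the decaying solution is convex, positive and decreasing in $r$. Since $V$ vanishes exponentially as $r_*\to-\infty$, its slope has a finite limit there, so the normalization is possible. Suppose that $m(r)$ is smooth at the horizon and behaves as $Ar^3+o(r^3)$ at infinity. Two integrations by parts give
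\begin{equation}\label{Green}
m_H=5AU_\infty-\int U\left(\partial_*^2m-6Vm\right)dr_*.
\end{equation}
For Kerr, the related Green's function method is described in \cite{Camilloni}.

Next, for $\ell=2,4,\ldots$, let $R_\ell(r)$ be the solution of
\begin{equation}\label{Rl}
-\partial_*^2R_\ell+\ell(\ell+1)VR_\ell=2w(1-w)\,\delta_{\ell2}-3V\hat c_\ell
\end{equation}
that is regular at the horizon and decays at infinity. It is unique because $V>0$, and it is obtained by quadratures from the static multipole solutions. For $\ell\ge4$ we have $R_\ell=\Order{r^{-2}}$. For $\ell=2$ we divide (\ref{Rl}) by $\bar N^2/\bar B=1-(1+\gamma)M/r+\ldots$ and compare the terms in $r^{-3}$ and $r^{-4}$. This yields
\begin{equation}\label{tail}
R_2=\frac jr+\frac{\Lambda}{r^2}\ln\frac{r}{r_0}+\Order{r^{-2}},\qquad
\Lambda=\frac{(7-5\gamma)Mj+2w_\infty-3c_\infty}{5}.
\end{equation}

\section{Blandford-Znajek mechanism}\label{sec:BZ}

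\subsection{Stream equation and fluxes}

We choose units in which $\Phi=4\pi$ and put $A_\varphi=1-\psi$, so that $\psi=\pm1$ at $y=\pm1$. Splitting the monopole at the equator does not change the energy and angular momentum fluxes. A stationary axisymmetric force-free field is determined by $\psi$, the angular velocity $\Omega(\psi)$ of the field lines, and the poloidal current $I(\psi)$. For the metric (\ref{metric}), the stream equation \cite{GJ,Armas} takes the form
\begin{equation}\label{stream}
\partial_*\left[\left(\frac{e}{ks}-\frac{\varpi^2}{Vc}\right)\partial_*\psi\right]
+\partial_y\left[\left(Vc-\frac{ks\varpi^2}{e}\right)\partial_y\psi\right]
+\varpi\Omega'\left(\frac{(\partial_*\psi)^2}{Vc}+\frac{ks(\partial_y\psi)^2}{e}\right)+\frac{II'}{eks}=0,
\end{equation}
where $\varpi=\Omega-\omega$ and the prime stands for $d/d\psi$. The field must be regular on the future horizon and on the light surfaces, with bounded $\psi$ and outgoing energy at infinity.

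Regularity on the horizon gives the Znajek condition \cite{Znajek},
\begin{equation}
I=(\OH-\Omega)\,h,\qquad h(\psi)\equiv(ks\,\partial_y\psi)_H.
\end{equation}
We define $\zeta(\psi)$ by
\begin{equation}
I=\Omega\,\hat h,\qquad \hat h=(1-\psi^2)(1+\zeta).
\end{equation}
As in the circuit description of the process \cite{MT,Penna}, it is useful to introduce the mismatch $\Gamma=(h-\hat h)/(h+\hat h)$. Then $\Omega=\OH(1+\Gamma)/2$. The power $2\pi\int\Omega I\,d\psi$ and the torque $2\pi\int I\,d\psi$ are exactly
\begin{equation}\label{exact}
\frac{P_{BZ}}{P^{(0)}}=\frac34\int_{-1}^1h\,(1-\Gamma^2)\,d\psi,\qquad
\frac{L_{BZ}}{L^{(0)}}=\frac34\int_{-1}^1h\,(1-\Gamma)\,d\psi.
\end{equation}

Following \cite{Armas,Camilloni}, we solve (\ref{stream}) in a near zone, where $r$ is fixed, and in a far zone, where $\xi=\OH r/2$ is fixed. The inner light surface merges with the horizon as $\OH\to0$, and is dealt with by requiring each near-zone term to be smooth at $r_0$.

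The far zone is flat at leading order, so its boundary value problem is the same as for Kerr. We use the same working assumption as in \cite{Armas,Camilloni}. Once the singular part of the solution at $\xi=0$ is prescribed, smoothness at the light cylinder and boundedness at infinity determine $\psi$ and $\zeta$ uniquely. This is supported numerically in those works and is not proved here.

By (\ref{falloff}), in the far zone $\omega/\Omega=\Order{\OH^3}$, while $k-1$, $\partial_yc$ and $\partial_ye$ are $\Order{\OH^4}$. If these quantities are dropped, (\ref{stream}) is solved exactly by the Michel monopole \cite{Michel}, that is, $\psi=y$ and $\zeta=0$ with arbitrary $\Omega(\psi)$. Therefore $\psi-y$ in the far zone, and $\zeta$, are $\Order{\OH^3}$. The near-zone tails found below are consistent with this order.

\subsection{Analytic terms}

In the near zone we set $\psi=y+\OH^2\psi_1+\OH^4\psi_2+\ldots$ and define
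\begin{equation}
\eta=k_1+\partial_y\psi_1+\frac{2y\psi_1}{s},\qquad {\cal D}=\frac1s\,\partial_*^2+V\partial_y^2.
\end{equation}
Then $h=(1-\psi^2)(1+\OH^2\eta_H+\ldots)$ and
\begin{equation}\label{Gamma}
\Gamma=\tfrac12\left(\OH^2\eta_H-\zeta\right)+\Order{\OH^4}.
\end{equation}
For any $u$ that vanishes on the axis, the moment $m=\av{yu}$ satisfies
\begin{equation}\label{proj}
\av{ys\,{\cal D}u}=\partial_*^2m-6Vm.
\end{equation}
Hence (\ref{Green}) gives $\av{yu}_H$ directly from ${\cal D}u$.

At the order $\OH^2$ we have $\Omega=\OH/2$ and $I=\OH s/2$, and (\ref{stream}) reduces to
\begin{equation}
{\cal D}\psi_1=2y\,w(1-w)-V\partial_yc_1.
\end{equation}
Because $\partial_y^2(s\,dP_\ell/dy)=-\ell(\ell+1)\,dP_\ell/dy$, the solution is
\begin{equation}\label{psi1}
\psi_1=-\frac s3\sum_{\ell=2,4,\ldots}R_\ell(r)\,\frac{dP_\ell}{dy}.
\end{equation}
In (\ref{exact}) we use $\int h\,d\psi=\av{ks(\partial_y\psi)^2}_H$ and $\av{s\,\partial_yu}=2\av{yu}$. This gives
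\begin{equation}\label{C2a}
C_2=\frac34\av{s\eta}_H=\frac34\av{sk_1}_H-\frac45R_2(r_0).
\end{equation}
Applying (\ref{Green}) to $R_2$, we obtain
\begin{equation}\label{C2}
C_2=\frac34\av{sk_1}_H+\frac{12}{5}\int UV\hat c_2\,dr_*-\frac85\int Uw(1-w)\,dr_*.
\end{equation}
The three terms come from the shape of the horizon, the quadrupole deformation of the exterior, and frame dragging. The last one lowers the power whenever $0<\omega<\OH$ outside the horizon.

In the notation of \cite{KKZ}, $B=1+\sum_iB_iy^i$ and $K^2=1+aW/r+\sum_iK_iy^i/\Sigma$. To order $a^2$, Eq.~(\ref{C2}) then reads
\begin{eqnarray}\nonumber
C_2\OH^2&=&\left[\frac{aW}{2r}-\frac{a^2}{10r^2}+\sum_i\frac{3K_i}{2(i+1)(i+3)}\right]_H
+\sum_i\frac{12\,i}{(i+1)(i+3)}\int UV\left(\frac{B_i}{\bar B}-K_i\right)dr_*\\
&&-\frac85\int U\omega(\OH-\omega)\,dr_*,
\end{eqnarray}
with the sums taken over even $i\ge0$. The angular dependence of $N^2$ does not appear.

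For the next order let
$$v=\tfrac12-w,\qquad q=w(1-w)=\tfrac14-v^2,\qquad \alpha=e_1-k_1.$$
From (\ref{Gamma}), up to terms that do not contribute at this order,
$$\varpi=\OH v+\OH^3\left(\tfrac14\eta_H-w_1\right),\qquad
II'=-\tfrac12\OH^2ys+\OH^4\left[P_2\psi_1+\tfrac18\partial_y(s^2\eta_H)\right].$$
The $\OH^4$ part of (\ref{stream}) is therefore
\begin{eqnarray}\nonumber
0&=&{\cal D}\psi_2+\partial_*\left[\left(\frac\alpha s-\frac{v^2}{V}\right)\partial_*\psi_1\right]+V\partial_y(c_2+c_1\partial_y\psi_1)
-\partial_y\left[sv^2(\partial_y\psi_1-\alpha)-2svw_1\right]\\\label{psi2}
&&+\frac{w}{4s}\,\partial_y(s^2\eta_H)+\frac{P_2\psi_1}{s}+\frac y2(\alpha+2k_1).
\end{eqnarray}
We substitute $v^2=\frac14-q$ in the angular derivative and use the identity
\begin{equation}\label{identity}
-\frac14\partial_y\left[s(\partial_y\psi_1-\alpha)\right]+\frac{P_2\psi_1}{s}+\frac y2(\alpha+2k_1)=\frac s4\,\partial_ye_1-\frac1{4s}\,\partial_y(s^2\eta).
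\end{equation}
The source in (\ref{psi2}) is now seen to vanish on the horizon, as regularity requires. Multiplying by $ys$ and integrating over $y$, we find $\av{ys\,{\cal D}\psi_2}=-G$, where
\begin{eqnarray}\nonumber
G&=&\partial_*\av{y\left(\alpha-\frac{sv^2}{V}\right)\partial_*\psi_1}
+2\av{P_2\left[V(c_2+c_1\partial_y\psi_1)+qs(\partial_y\psi_1-\alpha)+2vsw_1\right]}\\\label{G}
&&+\frac14\av{s^2(\eta-w\eta_H)-s(1-5y^2)\,e_1}.
\end{eqnarray}
This function is $\Order{V}$ at the horizon and $\Order{1/r}$ at infinity, so $\int UG\,dr_*$ converges. A term $r^3$ in $\psi_2$ would be of order $\OH$ in the far zone and is excluded. Thus (\ref{Green}) gives $\av{y\psi_2}_H=\int UG\,dr_*$, and (\ref{exact}) yields
\begin{equation}\label{C4}
C_4=\frac34\av{s\left[k_2+2k_1\partial_y\psi_1+(\partial_y\psi_1)^2-\frac{\eta^2}{4}\right]}_H+3\int UG\,dr_*.
\end{equation}
There is no need to solve for $\psi_2$.

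\subsection{Far zone}

We write $\psi=y+s\,g(\xi,y)$ and linearize (\ref{stream}) about the Michel monopole. The angular terms combine as in (\ref{identity}), with $\eta$ replaced by $s\,\partial_yg$. The result is
\begin{equation}\label{far}
{\cal L}_0g-{\cal L}_1g+\frac1s\,\partial_y(s^2\zeta)=\frac{2j\OH^3\,y}{\xi^3},
\end{equation}
$${\cal L}_0g=\partial_\xi^2g+\frac{\partial_y^2(sg)}{\xi^2},\qquad {\cal L}_1g=s\,\partial_\xi(\xi^2\partial_\xi g)+\frac1s\,\partial_y(s^3\partial_yg).$$
The omitted terms are $\Order{\OH^4}$, with no factor $\ln\OH$. According to (\ref{tail}) and (\ref{psi1}), the singular part of $g$ at $\xi\to0$ must be
\begin{equation}
g\simeq-j\OH^3\,\frac{y}{2\xi}+\frac\Lambda4\,\OH^4\ln(r_0\OH)\,\frac{y}{\xi^2}+\Order{\OH^4}.
\end{equation}
Consequently,
\begin{equation}\label{zeta}
g=j\OH^3\,\tilde g+\frac\Lambda4\,\OH^4\ln(r_0\OH)\,g_L+\ldots,\qquad
\zeta=j\OH^3\,Z+\frac\Lambda4\,\OH^4\ln(r_0\OH)\,Z_L+\Order{\OH^4}.
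\end{equation}
The problems for $(\tilde g,Z)$ and $(g_L,Z_L)$ contain no parameters, so both pairs are the same for all black holes. Up to normalization, the first pair is the one computed numerically for Kerr in \cite{Armas,Camilloni}.

The second pair solves (\ref{far}) with zero right-hand side and $g_L\simeq y/\xi^2$. It is elementary:
\begin{equation}\label{gL}
g_L=\frac{y}{\xi^2}+g_0,\qquad g_0=\frac{y\,(4+3s)}{15},\qquad Z_L=s\,\partial_yg_0=\frac{s\,(9s-2)}{15}.
\end{equation}
Indeed,
$${\cal L}_0\frac{y}{\xi^2}=0,\qquad {\cal L}_0g_0={\cal L}_1\frac{y}{\xi^2}=-\frac{4ys}{\xi^2},\qquad {\cal L}_1g_0=\frac1s\,\partial_y(s^2Z_L).$$
This solution is smooth at the light cylinder $\xi^2s=1$ and bounded at infinity.

We also need the behavior of $\tilde g$ at small $\xi$. The growing solutions of ${\cal L}_0g=0$ that are odd in $y$ are $\xi^{\ell+1}dP_\ell/dy$ with $\ell=2,4,\ldots$, so no free constant occurs before the order $\xi^3$. Since ${\cal L}_1(-y/2\xi)=3ys/\xi$, Eq.~(\ref{far}) gives
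\begin{equation}
\tilde g=-\frac{y}{2\xi}-\xi\,y\left(\frac15+\frac{3s}{20}\right)+\Order{\xi^2}.
\end{equation}
Let $\tilde m=\av{ys\tilde g}$ and $n=\av{ys^2\tilde g}$. The projection of (\ref{far}) on $ys$ is
\begin{equation}\label{farproj}
\partial_\xi^2\tilde m-\frac{6\tilde m}{\xi^2}=\partial_\xi(\xi^2\partial_\xi n)-6n+\av{s^2Z}+\frac{8}{15\xi^3}.
\end{equation}
The term of $n$ linear in $\xi$ is $-8\xi/175$, so the right-hand side contains $32\xi/175$. This source is resonant with the homogeneous solution $\xi^3$, and $\tilde m$ contains the term
\begin{equation}
\frac{32}{875}\,\xi^3\ln\xi.
\end{equation}
In near-zone variables, $\ln\xi=\ln(r/2r_0)+\ln(r_0\OH)$. Hence the part of $\av{y\psi}$ proportional to $\OH^6\ln(r_0\OH)$ grows as $Ar^3$, with
\begin{equation}\label{A}
A=\frac{4j}{875}\,\OH^6\ln(r_0\OH).
\end{equation}
No other contribution to $r^3$ arises at this order, because (\ref{gL}) has no $\xi^3$ term. At the order $\OH^5$ the near-zone solution grows only as $r^2$.

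\subsection{Non-analytic terms}

Let $\delta\psi$ be the near-zone correction of the orders $\OH^5$ and $\OH^6\ln(r_0\OH)$. The function $\zeta$ enters (\ref{stream}) in two ways. Through (\ref{Gamma}) it replaces $\OH^2\eta_H$ by $\OH^2\eta_H-\zeta$ in $\Omega$. Through the factor $1+\zeta$ in $I$ it adds $\OH^2\partial_y(s^2\zeta)/4s$. Comparing with (\ref{psi2}), we obtain
\begin{equation}
{\cal D}\,\delta\psi=-\frac{\OH^2(1-w)}{4s}\,\partial_y(s^2\zeta).
\end{equation}
Equations (\ref{Green}) and (\ref{proj}) then give
\begin{equation}
\av{y\,\delta\psi}_H=5AU_\infty-\frac{\OH^2\chi}{4}\av{s^2\zeta},\qquad \chi\equiv\int U(1-w)\,dr_*.
\end{equation}
The power (\ref{exact}) receives $3\av{y\,\delta\psi}_H$ from $h$, and $\frac38\OH^2\av{s\eta_H\zeta}$ from the cross term in $\Gamma^2$. Inserting (\ref{zeta}), (\ref{gL}) and (\ref{A}), we arrive at
\begin{equation}\label{C5CL}
C_5=\frac{3j}{8}\av{sZ{\cal B}},\qquad
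C_L=\frac{\Lambda}{160}\av{s^2(9s-2)\,{\cal B}}+\frac{12}{175}\,jU_\infty,\qquad
{\cal B}\equiv\eta_H-2\chi s.
\end{equation}
This completes the derivation of (\ref{main}).

The resonant term $12jU_\infty/175$ can also be seen directly in (\ref{Green}). By (\ref{farproj}), for $r_0\ll r\ll1/\OH$ the source of $\av{y\psi}$ contains $4j\OH^6r/175$. Its integral against $U$ grows logarithmically until it is cut off at the light cylinder. The contribution to the relative power is
$$-\frac{12}{175}\,jU_\infty\OH^6\int_{r_0}^{1/\OH}\frac{dr}{r}=\frac{12}{175}\,jU_\infty\OH^6\ln(r_0\OH).$$

For the torque, Eqs.~(\ref{exact}), (\ref{Gamma}) and $\av{sZ_L}=128/315$ give
\begin{equation}\label{torque}
\frac{L_{BZ}}{L^{(0)}}=1+\frac{C_2}{2}\,\OH^2+\frac38\av{sZ}j\OH^3+\frac{4\Lambda}{105}\,\OH^4\ln(r_0\OH)+\Order{\OH^4}.
\end{equation}
Since $Z$ is universal, its two lowest moments can be read off from the published Kerr coefficients (Appendix~\ref{sec:Kerr}):
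\begin{equation}\label{moments}
\av{sZ}=-0.37043,\qquad \av{s^2Z}=-0.32631.
\end{equation}

Suppose that the deformation of order $a^2$ is purely quadrupolar, in the sense that $k_1(r_0,y)\propto s$ and $\hat c_\ell=0$ for $\ell\ge4$. This includes all separable metrics considered below. Then $\eta_H=\frac54C_2s$, and (\ref{C5CL}) becomes
\begin{equation}\label{quadrupolar}
C_5=-0.12237\,j\,b,\qquad C_L=\frac{6}{175}\left(\Lambda b+2jU_\infty\right),\qquad b\equiv\frac54C_2-2\chi.
\end{equation}

Finally, $C_2$ cancels between (\ref{main}) and the square of (\ref{torque}). For every black hole of Sec.~\ref{sec:gen} we thus have
\begin{equation}\label{universal}
\frac{\Phi^2P_{BZ}}{6\pi L_{BZ}^2}=1+0.2778\,J\OH^2-\frac{8\Lambda}{105}\,\OH^4\ln(r_0\OH)+\Order{\OH^4}.
\end{equation}
Through the order $\OH^3$ this relation contains no deformation parameter. The logarithmic term depends only on the asymptotic coefficients in (\ref{tail}).

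\section{Bound for separable black holes}\label{sec:bound}

The metrics of \cite{KSZ}, which possess a Carter constant and are the ones used in \cite{CR}, contain two free radial functions:
\begin{equation}\label{KSZ}
N^2=1-\frac{R_M(r)}{r}+\frac{a^2}{r^2},\qquad B=R_B(r),\qquad W=\frac{aR_M}{r^2\Sigma},\qquad K^2=1+\frac{a^2}{r^2}+\frac{a^2R_M\,s}{r^3\Sigma}.
\end{equation}
We set $r_0=1$, and from now on a prime denotes $d/dz$. Then $\OH=a/(1+a^2)$ and
$$w=z^2(1-\bar N^2),\qquad k_1(r_0,y)=s,\qquad \hat c_2=\tfrac23w,\qquad \hat c_{\ell\ge4}=0.$$
Let $f=\bar N^2/\bar B^2=1-\mu z$, so that $\mu/2$ is the Misner-Sharp mass of the static limit and $\mu(1)=1$. For $R\equiv R_2$, Eqs.~(\ref{Rl}) and (\ref{C2a}) become
\begin{equation}\label{T}
{\cal T}R\equiv-\left(\bar Bfz^2R'\right)'+6\bar BR=2\bar B(1-z^2)\left(\frac{1}{\bar B^2f}-1\right),\qquad C_2=\frac45\left[1-R(1)\right].
\end{equation}
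This form of $C_2$ agrees with the corresponding term in Eq.~(24) of \cite{CR}. The identity (\ref{Green}) reads $u(1)=\int_0^1U\,{\cal T}u\,dz$ for bounded regular $u$, and $U$ increases with $z$.

Define the effective density $\rho$ and radial pressure $p_r$ by the Einstein tensor of the static limit. No field equations are assumed. One has
$$\frac{d\mu}{dr}=8\pi r^2\rho,\qquad \frac{d\ln\bar B}{dr}=\frac{4\pi r(\rho+p_r)}{f}.$$
The weak energy condition implies $\rho\ge0$ and $\rho+p_r\ge0$, and therefore
\begin{equation}\label{WEC}
\mu'\le0,\qquad \mu\ge1,\qquad 0\le f\le1-z,\qquad \bar B'\le0,\qquad \bar B\le1.
\end{equation}

We compare $R$ with the Kerr solution $R_K$, which satisfies
\begin{equation}\label{RK}
\left(z^2(1-z)R_K'\right)'=6R_K-2z(1+z),\qquad R_K(0)=0.
\end{equation}
It is shown in Appendix~\ref{sec:slope} that $\frac12\le R_K'\le\frac35$, whence $R_K\le3z/5$. Writing $f=(1-z)-(\mu-1)z$, we find
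\begin{eqnarray}\nonumber
{\cal T}R_K&=&\bar B\left[2z(1+z)+(\mu-1)(z^3R_K')'+\mu'z^3R_K'\right]-\bar B'fz^2R_K',\\\nonumber
{\cal T}R&=&2\bar Bz(1+z)\left[1+\frac{\mu-1}{f}\right]+\frac{2(1-z^2)}{f}\left(\frac1{\bar B}-\bar B\right).
\end{eqnarray}
Hence $R(1)-R_K(1)=\Delta_1+\Delta_2+\Delta_3$, where
\begin{eqnarray}
\Delta_1&=&\int_0^1U\bar B\,(\mu-1)\left[\frac{2z(1+z)}{f}-(z^3R_K')'\right]dz,\\
\Delta_2&=&-\int_0^1U\bar B\,\mu'z^3R_K'\,dz,\\
\Delta_3&=&\int_0^1U\left[\frac{2(1-z^2)}{f}\left(\frac1{\bar B}-\bar B\right)+\bar B'fz^2R_K'\right]dz.
\end{eqnarray}

Each of these is nonnegative. For $\Delta_1$, Eq.~(\ref{RK}) gives, for $0<z<1$,
\begin{equation}\label{bracket}
(1-z)(z^3R_K')'=z\left[6R_K+zR_K'-2z(1+z)\right]\le z\left(\tfrac{11}{5}z-2z^2\right)<2z.
\end{equation}
Together with $f\le1-z$, this shows that the bracket in $\Delta_1$ is positive. The sign of $\Delta_2$ follows from $\mu'\le0$ and $R_K'>0$.

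In $\Delta_3$ the two terms have opposite signs. Since $(1-z^2)/f\ge1$ and $1/\bar B-\bar B\ge2(1-\bar B)$, the first term contributes at least
$$4\int_0^1U(1-\bar B)\,dz=4\int_0^1|\bar B'(z)|\int_z^1U(\tilde z)\,d\tilde z\,dz\ge4\int_0^1|\bar B'|\,(1-z)\,U\,dz.$$
Here we used $\bar B(0)=1$ and the monotonicity of $U$. The second term contributes at least $-\frac35\int_0^1|\bar B'|(1-z)U\,dz$. Thus
$$\Delta_3\ge\frac{17}{5}\int_0^1|\bar B'|\,(1-z)\,U\,dz\ge0.$$
The sum $\Delta_1+\Delta_2+\Delta_3$ vanishes only if $\mu\equiv1$ and $\bar B\equiv1$.

With $R_K(1)=(6\pi^2-49)/18$, and $r_0$ restored, we have proved the following statement. \emph{If the static limit of the metric (\ref{KSZ}) satisfies the weak energy condition, then}
\begin{equation}\label{bound}
C_2\le\frac{2(67-6\pi^2)}{45}\,r_0^2=0.34588\,r_0^2,
\end{equation}
\emph{with equality if and only if the static limit is the Schwarzschild metric.}

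At given $\Phi$, $\OH$ and horizon area, any such black hole with a different static limit is therefore less luminous than Kerr for sufficiently slow rotation. The same holds at given ADM mass, because $\mu\ge1$ implies $r_0\le2M_{\rm ADM}$. The statement applies, for example, to the Kerr-Newman, Kerr-Sen, and rotating Bardeen and Hayward metrics.

Neither hypothesis can be dropped. First, take $\bar B=1$ and $f=(1-z)(1+\delta z)$ with $0<\delta<1$, which corresponds to a negative tidal charge. Then $\mu\le1$ and $\mu'>0$, while the bracket in $\Delta_1$ stays positive by (\ref{bracket}). Both $\Delta_1$ and $\Delta_2$ are negative and $\Delta_3=0$, so (\ref{bound}) is violated.

Second, multiply both $N^2$ and $B$ of the Kerr metric by $1+\beta r_0^2\OH^2y^2z^4$. The static limit, the equatorial metric, the horizon geometry, the surface gravity and $\omega$ are unchanged. However, (\ref{C2}) and the moment $u_4=7/60$ of Appendix~\ref{sec:Kerr} show that $C_2$ shifts by $14\beta r_0^2/75$, which can be any real number.

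\section{Conclusions}

We have extended the universal leading-order formula of \cite{KKZ} to the expansion (\ref{main}), which holds for separable and non-separable black holes alike and includes the first two non-analytic terms. The exact far-zone solution (\ref{gL}) gives the logarithmic coefficients of the power and the torque in closed form. It reproduces the published Kerr torque coefficient, and it shows that the published Kerr power coefficient must be supplemented by the resonant term in (\ref{C5CL}).

Two statements hold across theories of gravity. The relation (\ref{universal}) is insensitive to the strong-field geometry at the orders shown. The bound (\ref{bound}) means that a first correction larger than the Kerr one requires either a metric outside the separable class (\ref{KSZ}) or an effective violation of the weak energy condition.

We have not computed the non-logarithmic $\OH^8$ term of the power, and the function $Z$ is known only numerically. Whether the Kerr black hole remains extremal in the sense of Sec.~\ref{sec:bound} at finite spin is an open question.

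\appendix
\section{Kerr black hole}\label{sec:Kerr}

The results of \cite{Camilloni}, Eqs.~(1.1) and (1.2), are, with $\lambda=2M\OH$,
\begin{eqnarray}\label{pubP}
\frac{P_{BZ}}{P^{(0)}}&=&1+0.34588327\lambda^2-0.70309718\lambda^4+0.0483269\lambda^5+\left(0.1837383-0.0027081\ln\lambda\right)\lambda^6+\ldots,\\\label{pubL}
\frac{L_{BZ}}{L^{(0)}}&=&1+0.17294163\lambda^2-0.0694564\lambda^3+\left(-0.3736222+0.0038095\ln\lambda\right)\lambda^4+\ldots
\end{eqnarray}
In our units $r_0=1$, the Kerr metric is (\ref{KSZ}) with $R_B=1$ and $R_M=2M=1+a^2$, so $\lambda=\OH(1+\OH^2+\ldots)$. We have $V=z^2(1-z)$, $w=z^3$, $j=1/2$ and $\Lambda=1/10$. The solution of (\ref{U}) is
\begin{equation}
U=\sum_{n\ge2}\frac{(n-1)\,z^n}{(n+2)(n+3)},\qquad U_\infty=\frac1{20}.
\end{equation}
Taking $u=z^n$ in the Green identity shows that the moments $u_n=\int_0^1Uz^ndz$ obey
$$n(n+2)\,u_{n+1}=1+(n-2)(n+3)\,u_n.$$
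Summing the series gives $u_1=61/12-\pi^2/2$. The recurrence then yields $u_{-2}=1/4$, $u_{-1}=7/36$, $u_0=1/6$, $u_2=(1-4u_1)/3$, $u_3=1/8$ and $u_4=7/60$. Therefore
\begin{equation}
R_K(1)=2(u_1+u_2)=\frac{6\pi^2-49}{18},\qquad \chi=u_{-2}+u_{-1}+u_0=\frac{11}{18},\qquad b=\frac{15-2\pi^2}{6}.
\end{equation}
In particular $C_2=2(67-6\pi^2)/45$, in agreement with \cite{Tanabe} and (\ref{pubP}).

To test (\ref{C4}) we use $\psi_1=-R_Ksy$, $k_2(r_0,y)=s+s^2$ and
$$k_1=\tfrac s2(z^2+z^3),\qquad c_1=-z^2-sz^3,\qquad \alpha=-z-z^2-sz^3,$$
$$w_1=z^3\left[2-2z^2+s(z^2-z^3)\right],\qquad c_2=z^4-2z^2+3s(z^5-z^3)+s^2(z^6-z^5).$$
The horizon term of (\ref{C4}) is
$$\frac34\left[\frac{208}{105}-\frac{128}{105}R_K+\frac{16}{21}R_K^2-\frac{8}{35}(1-R_K)^2\right]_{z=1}=1.11881,$$
and (\ref{G}) becomes
\begin{eqnarray}\nonumber
\frac GV&=&\frac{8-112z-168z^2-8z^3+48z^4}{105}+\frac{8z(10-11z)}{105}\,R_K\\
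&&+\frac{4}{105}\left[(1+3z^3-3z^5)R_K'\right]'-\frac{8}{35}\,\frac{R_K-z^3R_K(1)}{z^2(1-z)}.
\end{eqnarray}
With $\tau=1-z$, Eq.~(\ref{RK}) gives $R_K=0.56765-0.59412\tau+0.01469\tau^2+0.00520\tau^3+\ldots$ Termwise integration against $U\,dz$, using the moments $u_n$, gives $-0.31839$, $-0.00098$, $-0.01176$ and $-0.04558$ for the four terms. Thus $C_4=-0.0113$. The value implied by (\ref{pubP}) is $2\times0.34588327-0.70309718=-0.01133$.

The coefficient of $\lambda^3$ in (\ref{pubL}) equals $3\av{sZ}/16$, and the coefficient of $\lambda^5$ in (\ref{pubP}) equals $3b\av{s^2Z}/16$. This fixes the two numbers in (\ref{moments}). They are the only numerical input taken from \cite{Camilloni}.

The logarithmic coefficients involve no numerical input. For the torque, (\ref{torque}) gives
\begin{equation}
\frac{4\Lambda}{105}=\frac{2}{525}=0.0038095,
\end{equation}
which agrees with (\ref{pubL}). For the power, (\ref{quadrupolar}) gives
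\begin{equation}
C_L=\frac{15-2\pi^2}{1750}+\frac{3}{1750}=\frac{9-\pi^2}{875}=-0.0009938.
\end{equation}
The first term alone equals $-0.0027081$ and coincides with (\ref{pubP}) in every quoted digit. This indicates that the published value lacks the second term, which is the contribution of the growing mode (\ref{A}). The same mode, with an amplitude free of $\ln\OH$, also enters the non-logarithmic coefficient of $\lambda^6$.

\section{Slope of the Kerr radial function}\label{sec:slope}

The function $\sigma=R_K'$ is smooth on $(0,1]$. By (\ref{tail}) it extends continuously to $z=0$, with $\sigma(0)=1/2$. Differentiating (\ref{RK}), we obtain
\begin{equation}
z^2(1-z)\,\sigma''+2z(2-3z)\,\sigma'=(4+6z)\left(\sigma-\frac{1+2z}{2+3z}\right).
\end{equation}
At an interior maximum of $\sigma$ the left-hand side is nonpositive. The same is true for a maximum at $z=1$, where the left-hand side equals $-2\sigma'(1)$ and $\sigma'(1)\ge0$. At a minimum in $(0,1]$ it is nonnegative for the same reasons. Since $(1+2z)/(2+3z)$ lies between $1/2$ and $3/5$, it follows that $1/2\le R_K'\le3/5$ on $[0,1]$.

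\end{document}
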